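\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width={15cm},left=3cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}S}
\newcommand{\D}{\mathcal{D}^{1,2}(\Pi)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Sharp Convergence Rate of Eigenvalues\\ in a Domain with a Shrinking Tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Felli and Ognibene found the leading term in the variation of a simple Dirichlet eigenvalue when a thin tube is attached to the domain. We give a short proof of their theorem, valid for any bounded open cross-section. An exact identity and a compactness argument show that the variation is asymptotic to the energy of the part of the perturbed eigenfunction orthogonal to the unperturbed one. This energy is then computed by scaling.
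\end{abstract}

\section{Introduction and Main Results}

This note concerns the Dirichlet eigenvalues of a bounded domain to which a thin cylindrical tube has been attached. Felli and Ognibene \cite{FO} determined the exact rate at which a simple eigenvalue returns to its unperturbed value as the tube gets thinner. We prove their theorem using little more than the weak form of the two eigenvalue equations, Rellich's theorem and a change of scale.

The setting is that of \cite{FO}. Let $N\geq2$, let $B_r$ be the ball of radius $r$ about the origin of $\R^N$, and put $\R^N_+:=\{x_1>0\}$ and $B_r^+:=B_r\cap\R^N_+$. We fix a bounded connected open set $\Omega$ such that
\begin{equation}\label{eq:flat}
 B_{R_{\max}}^+\subseteq\Omega\subseteq\R^N_+\qquad\text{for some }R_{\max}>1.
\end{equation}
The cross-section $\Sigma$ is any nonempty, relatively open subset of $B_1\cap\{x_1=0\}$, which we also regard as a subset of $\R^{N-1}$. (In \cite{FO} it is moreover starshaped and of class $C^2$.) For $0<\e\leq1$ the tube and the perturbed domain are
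\[
 T_\e:=(-1,0]\times\e\Sigma,\qquad \Omega^\e:=\Omega\cup T_\e .
\]
Given a weight $p\in L^\infty(\R^N)$ with $p\geq0$ and $p\not\equiv0$ in $\Omega$, consider the problem
\[
 -\Delta\phi=\lambda p\phi\quad\text{in }\omega,\qquad \phi\in H^1_0(\omega).
\]
Its eigenvalues, in nondecreasing order and counted with multiplicity, are called $\lambda_n$ when $\omega=\Omega$ and $\lambda_n^\e$ when $\omega=\Omega^\e$. The corresponding eigenfunctions $\phi_n$ and $\phi_n^\e$ are taken orthonormal in $L^2(\omega,p\dx)$ and are extended by zero outside $\omega$. We fix an index $j$ such that
\begin{equation}\label{eq:simple}
 \lambda_j\quad\text{is simple.}
\end{equation}

Expansions of $\lambda_j-\lambda_j^\e$ were constructed by Gadyl'shin \cite{G} by matched asymptotics; for $N\geq3$ they identify the leading term when $\nabla\phi_j(0)\neq0$. The same nondegenerate case was treated by Abatangelo, Felli and Terracini \cite{AFT} for dumbbell domains. The proof of the general case in \cite{FO} combines a Pohozaev inequality, an Almgren monotonicity formula, two min-max estimates and a local inversion argument.

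The simplest earlier proof that we know is due to Abatangelo and Ognibene \cite{AO}, who take $p\equiv1$ and a Lipschitz section, not necessarily starshaped. They add to $\phi_j$ a corrector, the \emph{thin torsion function}, which solves an auxiliary problem in $\Omega^\e$. Three things are then needed: the $L^2$ norm of the corrector is negligible with respect to its energy norm; the corrected function is close to a true eigenfunction, by Colin de Verdi\`ere's lemma on small eigenvalues; and the rescaled corrector converges. The abstract results of Kozlov \cite{K}, Bisterzo and Siclari \cite{BS} and Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS} are also formulated in terms of such a corrector, and a short form of the second step, for domains with holes, appears in \cite{ALM}. These works cover other perturbations, and most of them cover multiple eigenvalues; we consider neither.

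Two objects enter the statements. The first is the vanishing order of $\phi_j$ at the junction. By elliptic regularity, $\phi_j$ is of class $C^1$ in $B_{R_{\max}}\cap\{x_1\geq0\}$, and derivatives on $\{x_1=0\}$ are always taken from this side. It is known (see \cite[Theorem 1.3]{FFT}) that there are an integer $k\geq1$ and a nonzero harmonic polynomial $\psi_k$, homogeneous of degree $k$ and vanishing on $\{x_1=0\}$, such that
\begin{equation}\label{eq:order}
 \phi_j(x)=\psi_k(x)+o(|x|^k),\quad \nabla\phi_j(x)=\nabla\psi_k(x)+o(|x|^{k-1})
 \qquad\text{as }x\to0,\ x_1\geq0 .
\end{equation}
As in \cite{FO}, this is the definition of $k$ and $\psi_k$.

The second object is a minimum problem on the half-space with an infinite tube. Put
\[
 T_1^-:=(-\infty,0]\times\Sigma,\qquad \Pi:=T_1^-\cup\R^N_+,
\]
let $\D$ be the completion of $C_c^\infty(\Pi)$ in the norm $\|\nabla V\|_{L^2}$, and define
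\begin{equation}\label{eq:mk}
 m_k(\Sigma):=\inf_{V\in\D}J(V),\qquad
 J(V):=\frac12\int_\Pi|\nabla V|^2\dx-\int_\Sigma V\,\partial_1\psi_k\ds .
\end{equation}
The infimum is attained at a unique function $w_k$ (Lemma \ref{lem:profile}). The main result is \cite[Theorem 1.1]{FO}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:flat} and \eqref{eq:simple}, and let $k$ and $\psi_k$ be as in \eqref{eq:order}. Then
\[
 \lim_{\e\to0}\frac{\lambda_j-\lambda_j^\e}{\e^{N+2k-2}}=-2m_k(\Sigma)>0 .
\]
\end{theorem}

The same argument gives the blow-up of the eigenfunctions, \cite[Theorem 1.2]{FO}.

\begin{theorem}\label{thm:blowup}
Under the same hypotheses, choose the sign of $\phi_j^\e$ so that $\int_\Omega p\,\phi_j^\e\phi_j\dx\geq0$. Then, as $\e\to0$,
\[
 \e^{-k}(\phi_j^\e-\phi_j)(\e\,\cdot)\to w_k\qquad\text{in }\D .
\]
In particular $\e^{-k}\phi_j^\e(\e\,\cdot)\to w_k+\psi_k\mathbf 1_{\R^N_+}$ in $H^1(T_1^-\cup B_R^+)$ for every $R>1$.
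\end{theorem}

Our proof uses no corrector, and so the second of the three steps above, the quantitative spectral estimate, disappears. We carry out the other two directly on $z_\e$, the component of $\phi_j^\e$ orthogonal to $\phi_j$. This suffices because $z_\e$ is tied to $\lambda_j-\lambda_j^\e$ by the exact identity \eqref{eq:identity}.

The ingredients are not new. Identity \eqref{eq:identity} is a form of the classical error identity for the Ritz--Galerkin method, with $H^1_0(\Omega)$ as the trial space inside $H^1_0(\Omega^\e)$. It is also classical in that theory that the $L^2$ error is of higher order than the energy error; see \cite{SF,BO}. The argument by contradiction in Lemma \ref{lem:small} is modelled on the one used for correctors in \cite[Lemma A.1]{AFHL} and \cite{AO}, and the problem \eqref{eq:mk} comes from \cite{FT,AFT,FO}. Our contribution is to combine them at the level of the eigenfunction itself.

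Section \ref{sec:prelim} contains standard facts, with proofs so that nothing has to be taken from the papers on thin tubes. The argument proper is in Section \ref{sec:difference}, which reduces the eigenvalue variation to the energy of $z_\e$, and Section \ref{sec:blowup}, which rescales $z_\e$ and proves Theorem \ref{thm:blowup}. Theorem \ref{thm:main} is read off in Section \ref{sec:proof}.

\section{Preliminaries and Notation}\label{sec:prelim}

All functions are real valued. We write
\[
 (u,v):=\int_{\R^N}\nabla u\cdot\nabla v\dx,\quad \|u\|:=(u,u)^{1/2},\qquad
 \ip uv:=\int_{\R^N}p\,uv\dx,\quad |u|_p:=\ip uu^{1/2}.
\]
Here $|\cdot|_p$ may be only a seminorm. The eigenvalue equation on $\omega$ reads $(\phi,v)=\lambda\ip\phi v$ for all $v\in H^1_0(\omega)$.

For $t>0$ let $\eta_t(x):=\min\{1,\max\{x_1,0\}/t\}$. If $v\in H^1_0(\Omega^\e)$, then $\eta_tv\in H^1_0(\Omega)$. Indeed, for $v\in C_c^\infty(\Omega^\e)$ the product is Lipschitz and vanishes outside $\Omega$, and the general case follows by density.

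\subsection{Stability and Green's Formula}

The first two lemmas are special cases of well-known results on varying domains, see \cite{D}.

\begin{lemma}\label{lem:compact}
Let $\e_n\to0$ and $y_n\in H^1_0(\Omega^{\e_n})$ with $\|y_n\|$ bounded. Then a subsequence converges, weakly in $H^1(\R^N)$ and strongly in $L^2(\R^N)$, to a function $y\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
All the sets $\Omega^\e$ lie in one ball, so Rellich's theorem gives a subsequence converging in this sense to some $y$. Since $\eta_ty_n\in H^1_0(\Omega)$, also $\eta_ty\in H^1_0(\Omega)$. The measure of $T_\e$ tends to zero, so $y=0$ a.e.\ in $\{x_1<0\}$, and therefore
\[
 \int_{\R^N}|y\nabla\eta_t|^2\dx=\frac1{t^2}\int_{\{0<x_1<t\}}y^2\dx\leq\int_{\{0<x_1<t\}}|\partial_1y|^2\dx\to0\qquad\text{as }t\to0 .
\]
Hence $\eta_ty\to y$ in $H^1(\R^N)$, and $y\in H^1_0(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:stability}
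We have $\lambda_j^\e\leq\lambda_j$, and $\lambda_j^\e\to\lambda_j$ as $\e\to0$.
\end{lemma}

\begin{proof}
The inequality follows from the min-max principle, because $H^1_0(\Omega)\subseteq H^1_0(\Omega^\e)$. Suppose that $\lambda_j^\e\to\mu$ along a sequence $\e\to0$. By Lemma \ref{lem:compact}, along a subsequence $\phi_1^\e,\dots,\phi_j^\e$ converge to functions of $H^1_0(\Omega)$ which are orthonormal for $\ip\cdot\cdot$. On their span $\|v\|^2\leq\mu|v|_p^2$, by weak lower semicontinuity. Thus $\lambda_j\leq\mu$, again by min-max.
\end{proof}

\begin{lemma}\label{lem:green}
For every $v\in H^1_0(\Omega^\e)$,
\begin{equation}\label{eq:green}
 (\phi_j,v)=\lambda_j\ip{\phi_j}v-\ell_\e(v),\qquad\text{where}\quad \ell_\e(v):=\int_{\e\Sigma}v\,\partial_1\phi_j\ds .
\end{equation}
Moreover, $\ell_\e$ vanishes on $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
By density we may take $v\in C_c^\infty(\Omega^\e)$. Testing the equation of $\phi_j$ with $\eta_tv$ gives
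\[
 \int_\Omega\eta_t\nabla\phi_j\cdot\nabla v\dx+\frac1t\int_{\{0<x_1<t\}}v\,\partial_1\phi_j\dx=\lambda_j\int_\Omega p\,\phi_j\eta_tv\dx .
\]
The support of $v$ meets $\{x_1=0\}$ only in $\e\Sigma$, near which $\partial_1\phi_j$ is continuous up to the boundary. Letting $t\to0$ we obtain \eqref{eq:green}. Functions in $H^1_0(\Omega)$ have zero trace on $\{x_1=0\}$, whence the last claim.
\end{proof}

\subsection{The Limit Profile}

Let $V\in C_c^\infty(\Pi)$. On $\{x_1<0\}$ it is supported in $\{|x_2|<1\}$, so the Poincar\'e inequality on $(-1,1)$ gives $\int_{T_1^-}V^2\dx\leq\int_{T_1^-}|\partial_2V|^2\dx$. Consequently
\begin{equation}\label{eq:trace}
 \int_\Sigma V^2\ds=2\int_{T_1^-}V\,\partial_1V\dx\leq\int_{T_1^-}\big(V^2+|\partial_1V|^2\big)\dx\leq\|V\|^2 .
\end{equation}
For $R>1$ the Poincar\'e inequality also applies in $B_R$, since $V$ vanishes on the set $B_R\setminus\Pi$ of positive measure. Hence
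\begin{equation}\label{eq:local}
 \|V\|_{H^1(T_1^-\cup B_R)}\leq C_R\|V\| .
\end{equation}
Thus $\D$ is a Hilbert space of functions for every $N\geq2$, and \eqref{eq:trace} and \eqref{eq:local} hold for all $V\in\D$.

\begin{lemma}\label{lem:profile}
The functional $J$ has a unique minimizer $w_k$. It satisfies
\begin{equation}\label{eq:wk}
 (w_k,V)=\int_\Sigma V\,\partial_1\psi_k\ds\qquad\text{for all }V\in\D,
\end{equation}
and $-2m_k(\Sigma)=\|w_k\|^2>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace} and the Riesz theorem, \eqref{eq:wk} has a unique solution $w_k$, and then $2J(V)=\|V-w_k\|^2-\|w_k\|^2$. It remains to see that $w_k\neq0$. Otherwise the polynomial $\partial_1\psi_k$ vanishes on $\Sigma$, hence on all of $\{x_1=0\}$. The lowest power of $x_1$ in $\psi_k$ then occurs in a term $x_1^mq(x_2,\dots,x_N)$ with $m\geq2$ and $q\neq0$. The coefficient of $x_1^{m-2}$ in $\Delta\psi_k$ is $m(m-1)q$, which contradicts $\Delta\psi_k=0$.
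\end{proof}

\section{\texorpdfstring{The Difference $\lambda_j-\lambda_j^\e$ as an Energy}{The Difference of the Eigenvalues as an Energy}}\label{sec:difference}

Choose the sign of $\phi_j^\e$ as in Theorem \ref{thm:blowup}, and put
\[
 \delta_\e:=\lambda_j-\lambda_j^\e\geq0,\qquad a_\e:=\ip{\phi_j^\e}{\phi_j}\geq0,\qquad z_\e:=\phi_j^\e-a_\e\phi_j\in H^1_0(\Omega^\e).
\]
Then $\ip{z_\e}{\phi_j}=0$ and $a_\e^2+|z_\e|_p^2=1$.

\begin{lemma}\label{lem:identity}
For every $v\in H^1_0(\Omega^\e)$,
\begin{equation}\label{eq:z}
 (z_\e,v)=a_\e\ell_\e(v)+\ip{\lambda_j^\e z_\e-a_\e\delta_\e\phi_j}{v}.
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
 a_\e^2\,\delta_\e=a_\e\ell_\e(z_\e)=\|z_\e\|^2-\lambda_j^\e|z_\e|_p^2 .
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{eq:z}, subtract $a_\e$ times \eqref{eq:green} from the equation $(\phi_j^\e,v)=\lambda_j^\e\ip{\phi_j^\e}v$. Taking $v=z_\e$ in \eqref{eq:z} gives the second equality in \eqref{eq:identity}. For the first, take $v=\phi_j^\e$ in \eqref{eq:green}, and note that $(\phi_j,\phi_j^\e)=\lambda_j^\e a_\e$ and $\ell_\e(\phi_j^\e)=\ell_\e(z_\e)$.
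\end{proof}

The last term in \eqref{eq:identity} is negligible. This is the only point where \eqref{eq:simple} is used.

\begin{lemma}\label{lem:small}
As $\e\to0$, we have $|z_\e|_p=o(\|z_\e\|)$.
\end{lemma}

\begin{proof}
Otherwise there is $c>0$ such that $|z_\e|_p>c\|z_\e\|$ along a sequence $\e\to0$. By Lemma \ref{lem:compact}, along a subsequence $z_\e/\|z_\e\|$ converges to some $y\in H^1_0(\Omega)$ with $|y|_p\geq c$ and $\ip y{\phi_j}=0$.

If $v\in H^1_0(\Omega)$ and $\ip v{\phi_j}=0$, then \eqref{eq:z} reduces to $(z_\e,v)=\lambda_j^\e\ip{z_\e}v$. Dividing by $\|z_\e\|$ and using Lemma \ref{lem:stability}, we find
\[
 (y,v)=\lambda_j\ip yv .
\]
This equality also holds for $v=\phi_j$, by the equation of $\phi_j$ tested with $y$. It therefore holds for all $v\in H^1_0(\Omega)$. So $y$ is an eigenfunction for $\lambda_j$ orthogonal to $\phi_j$, which contradicts \eqref{eq:simple}.
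\end{proof}

\begin{corollary}\label{cor:energy}
As $\e\to0$, we have $a_\e\to1$ and
\begin{equation}\label{eq:energy}
 \delta_\e=(1+o(1))\,\|z_\e\|^2,\qquad \|z_\e\|^2=(1+o(1))\,\ell_\e(z_\e).
\end{equation}
\end{corollary}

\begin{proof}
Since $\|z_\e\|\leq\|\phi_j^\e\|+\|\phi_j\|\leq2\sqrt{\lambda_j}$, Lemma \ref{lem:small} gives $1-a_\e^2=|z_\e|_p^2\to0$. Now \eqref{eq:energy} follows from \eqref{eq:identity} and Lemma \ref{lem:small}.
\end{proof}

\section{Blow-up Analysis}\label{sec:blowup}

Set
\[
 \sigma_\e:=\e^{N+2k-2},\qquad Z_\e(x):=\e^{-k}z_\e(\e x),\qquad g_\e(x):=\e^{1-k}(\partial_1\phi_j)(\e x).
\]
By \eqref{eq:order}, $g_\e\to\partial_1\psi_k$ uniformly on $\Sigma$. By \eqref{eq:flat},
\[
 \Pi\cap B_{1/\e}\subseteq\e^{-1}\Omega^\e\subseteq\Pi,
\]
and in particular $Z_\e\in\D$. If $v\in H^1_0(\Omega^\e)$ and $V(x)=\e^{-k}v(\e x)$, a change of variables gives
\begin{equation}\label{eq:scaling}
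 (z_\e,v)=\sigma_\e\,(Z_\e,V),\qquad \ell_\e(v)=\sigma_\e\int_\Sigma g_\e V\ds,\qquad
 |v|_p^2\leq\e^2\sigma_\e\|p\|_{L^\infty}\int_\Pi V^2\dx .
\end{equation}

\begin{proposition}\label{prop:blowup}
As $\e\to0$, $Z_\e\to w_k$ strongly in $\D$.
\end{proposition}

\begin{proof}
By \eqref{eq:scaling}, the second relation in \eqref{eq:energy} reads
\begin{equation}\label{eq:Z}
 \|Z_\e\|^2=(1+o(1))\int_\Sigma g_\e Z_\e\ds .
\end{equation}
By \eqref{eq:trace} the right-hand side is $O(\|Z_\e\|)$, so $\|Z_\e\|$ is bounded. Hence $\|z_\e\|^2=O(\sigma_\e)$, and Lemma \ref{lem:small} and \eqref{eq:energy} give
\[
 |\lambda_j^\e z_\e-a_\e\delta_\e\phi_j|_p\leq\lambda_j|z_\e|_p+\delta_\e=O(\sqrt{\sigma_\e}).
\]
Fix $V\in C_c^\infty(\Pi)$. For small $\e$ the function $v(x)=\e^kV(x/\e)$ belongs to $H^1_0(\Omega^\e)$, and $|v|_p=O(\e\sqrt{\sigma_\e})$. Inserting it in \eqref{eq:z} and dividing by $\sigma_\e$, we obtain
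\[
 (Z_\e,V)=a_\e\int_\Sigma g_\e V\ds+O(\e)\longrightarrow\int_\Sigma V\,\partial_1\psi_k\ds=(w_k,V).
\]
As $Z_\e$ is bounded and $C_c^\infty(\Pi)$ is dense, $Z_\e\rightharpoonup w_k$ weakly in $\D$. By \eqref{eq:trace} the traces converge weakly in $L^2(\Sigma)$, so \eqref{eq:Z} and \eqref{eq:wk} yield
\[
 \|Z_\e\|^2\longrightarrow\int_\Sigma w_k\,\partial_1\psi_k\ds=\|w_k\|^2 .
\]
The convergence is therefore strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We have $\phi_j^\e-\phi_j=z_\e-(1-a_\e)\phi_j$ and $0\leq1-a_\e\leq|z_\e|_p^2=O(\sigma_\e)$. Hence
\[
 \big\|\e^{-k}(\phi_j^\e-\phi_j)(\e\,\cdot)-Z_\e\big\|=(1-a_\e)\sqrt{\lambda_j/\sigma_\e}\to0,
\]
and the first assertion follows from Proposition \ref{prop:blowup}. The second follows from \eqref{eq:local}, because $\e^{-k}\phi_j(\e\,\cdot)$ vanishes on $T_1^-$ and, by \eqref{eq:order}, converges to $\psi_k$ in $C^1(\overline{B_R^+})$.
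\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{eq:energy}, \eqref{eq:scaling}, Proposition \ref{prop:blowup} and Lemma \ref{lem:profile},
\[
 \frac{\lambda_j-\lambda_j^\e}{\e^{N+2k-2}}=(1+o(1))\,\|Z_\e\|^2\longrightarrow\|w_k\|^2=-2m_k(\Sigma)>0
\]
as $\e\to0$. \qed

\begin{thebibliography}{99}

\bibitem{AFHL}
L.~Abatangelo, V.~Felli, L.~Hillairet and C.~L\'ena,
\emph{Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators},
J. Spectr. Theory 9 (2019), 379--427.

\bibitem{AFT}
L.~Abatangelo, V.~Felli and S.~Terracini,
\emph{On the sharp effect of attaching a thin handle on the spectral rate of convergence},
J. Funct. Anal. 266 (2014), 3632--3684.

\bibitem{ALM}
L.~Abatangelo, C.~L\'ena and P.~Musolino,
\emph{Corrigendum to ``Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains''},
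arXiv:2606.03996 (2026).

\bibitem{AO}
L.~Abatangelo and R.~Ognibene,
\emph{Sharp behavior of Dirichlet--Laplacian eigenvalues for a class of singularly perturbed problems},
SIAM J. Math. Anal. 56 (2024), 474--500.

\bibitem{BO}
I.~Babu\v{s}ka and J.~E.~Osborn,
\emph{Finite element-Galerkin approximation of the eigenvalues and eigenvectors of selfadjoint problems},
Math. Comp. 52 (1989), 275--297.

\bibitem{BORS}
A.~Bisterzo, R.~Ognibene, P.~Roychowdhury and G.~Siclari,
\emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications},
arXiv:2608.16788 (2026).

\bibitem{BS}
A.~Bisterzo and G.~Siclari,
\emph{Quantitative spectral stability for compact operators},
arXiv:2407.20809 (2024).

\bibitem{D}
D.~Daners,
\emph{Dirichlet problems on varying domains},
J. Differential Equations 188 (2003), 591--624.

\bibitem{FFT}
V.~Felli, A.~Ferrero and S.~Terracini,
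\emph{Asymptotic behavior of solutions to Schr\"odinger equations near an isolated singularity of the electromagnetic potential},
J. Eur. Math. Soc. 13 (2011), 119--174.

\bibitem{FO}
V.~Felli and R.~Ognibene,
\emph{Sharp convergence rate of eigenvalues in a domain with a shrinking tube},
J. Differential Equations 269 (2020), 713--763; arXiv:1809.02991.

\bibitem{FT}
V.~Felli and S.~Terracini,
\emph{Singularity of eigenfunctions at the junction of shrinking tubes, Part I},
J. Differential Equations 255 (2013), 633--700.

\bibitem{G}
R.~R.~Gadyl'shin,
\emph{Concordance method of asymptotic expansions in a singularly-perturbed boundary-value problem for the Laplace operator},
J. Math. Sci. 125 (2005), 579--609.

\bibitem{K}
V.~Kozlov,
\emph{Domain dependence of eigenvalues of elliptic type operators},
Math. Ann. 357 (2013), 1509--1539; arXiv:1203.2093.

\bibitem{SF}
G.~Strang and G.~Fix,
\emph{An Analysis of the Finite Element Method},
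Prentice-Hall, Englewood Cliffs, 1973.

\end{thebibliography}

\end{document}
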